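\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\Lambda}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\gb}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[The torus limit for loop measures]{A short proof of the torus limit for space-time random walk loop measures}
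\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Vogel obtained the Bosonic loop measure on a finite graph as the limit of projected Markovian loop measures on the product of the graph with a discrete torus of length $N$. We give a short proof of their theorem. For the independent space-time random walk, the loops that wind around the torus are described exactly by the formula defining the Bosonic loop measure, with each length $j\beta$ replaced by a Gamma variable of mean $j\beta$. The law of large numbers then gives convergence on path space, without a separate tightness estimate. Perturbations of the generator are handled by a single total variation bound. They need only have entrywise $\ell^1$-norm $o(N)$, in place of $o(\ex^{-\alpha N^2})$, and this order is optimal. The limit theorem for local times and occupation fields follows from the same two facts.
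\end{abstract}

\maketitle

\section{Introduction}

Markovian loop measures \cite{LeJan,CL} charge loops of every length. The Bosonic loop measure, which describes the ideal Bose gas at inverse temperature $\beta$, charges only the lengths $\beta,2\beta,\dots$. Adams and Vogel \cite{AV} connected the two. They gave the random walk a second coordinate, which runs in one direction around a torus of $N$ points at rate $N/\beta$, and proved that the spatial projection of the resulting Markovian loop measure tends to the Bosonic one as $N\to\infty$ \cite[Theorem~2.5]{AV}. For further work on random walk loop soups and the Bose gas see \cite{V20,V23}. The purpose of this note is to prove the torus limit by a short, self-contained argument, which also covers much larger perturbations of the walk.

\subsection{Notation and set up}

A \emph{generator} on a finite set $\gb$ is a real matrix indexed by $\gb$ with non-negative off-diagonal entries and non-positive row sums. We write $\P_u$ for the law of the associated continuous-time walk $X$ started at $u$. When the walk is killed it moves to a cemetery state.

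As in \cite{CL}, a \emph{loop} $\omega$ is recorded by its skeleton $(u_0,\dots,u_n)$, where $n\ge0$, $u_i\ne u_{i-1}$ and $u_n=u_0$, and by its holding times $(\theta_0,\dots,\theta_n)\in(0,\infty)^{n+1}$. Its length is $\ell(\omega)=\theta_0+\dots+\theta_n$. It is a \emph{point loop} if $n=0$ and a \emph{genuine loop} otherwise. This description omits only the c\`adl\`ag loops that jump at their final instant, which form a null set for every measure below.

The set $\Gamma(\gb)$ of loops is a countable disjoint union of open orthants, and hence a Polish space. Loops converge when their skeletons are eventually equal to that of the limit and their holding times converge. Matching the jump times by a piecewise linear time change shows that they then converge in the Skorohod sense. This is so whether a loop is continued by the cemetery state from time $\ell$ on, or is regarded as a loop on $[0,1]$ together with a length. Weak convergence and tightness on $\Gamma(\gb)$ therefore imply their Skorohod counterparts.

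We write $M[F]=\int F\,\d M$. The unnormalised bridge measures are given by $\P^{(t)}_{u,u}[F]=\E_u[F(X_{[0,t]});X_t=u]$.

\begin{definition}[\textbf{Loop measures}, \cite{AV}]
For $\mu\le0$ and $\beta>0$, the \emph{Markovian} and the \emph{Bosonic} loop measures of a generator on $\gb$ are
\begin{equation}\label{defM}
M_{\gb,\mu}=\sum_{u\in\gb}\int_0^\infty\frac{\ex^{\mu t}}{t}\,\P^{(t)}_{u,u}\,\d t,
\qquad
M^B_{\gb,\mu,\beta}=\sum_{u\in\gb}\sum_{j=1}^\infty\frac{\ex^{\mu j\beta}}{j}\,\P^{(j\beta)}_{u,u}.
\end{equation}
\end{definition}

From now on we fix $\mu\le0$, $\beta>0$, a finite set $\L$ and an irreducible generator $Q$ on $\L$. Put $p_t=\ex^{tQ}$ and $\kappa(x)=-\sum_yQ(x,y)$. Our standing assumption, which makes the Bosonic loop measure finite, is that
\begin{equation}\label{killing}
\kappa(x)-\mu>0\quad\text{for some }x\in\L.
\end{equation}
We abbreviate $\Gamma=\Gamma(\L)$ and $M^B=M^B_{\L,\mu,\beta}$.

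\begin{definition}[\textbf{Space-time random walks}]
Let $N\ge2$ and $\T_N=\Z/N\Z$. The \emph{independent space-time random walk} started at $(x,\tau)\in\L\times\T_N$ is $(X_t,\,\tau+\Pi_t \bmod N)_{t\ge0}$. Here $X$ is the walk with generator $Q$ started at $x$, the process $\Pi$ is an independent Poisson process of rate $N/\beta$, and the pair is killed when $X$ is. Its generator is denoted by $Q_N$.

Let $G_N=Q_N+E_N$ be any generator on $\L\times\T_N$, and put $\norm{E_N}_1=\sum_{u,v}|E_N(u,v)|$. We write $\bM_N$ for the Markovian loop measure of $G_N$ and $M_N$ for its image on $\Gamma$ under the map that forgets the torus coordinate. The corresponding measures for $Q_N$ are $\bM_N^\circ$ and $M_N^\circ$.
\end{definition}

\subsection{Overview}

Our comparisons and theorem numbers refer to the arXiv version of \cite{AV}. The proof there begins with finite-dimensional distributions, which are treated by a Taylor expansion under Gamma integrals. Perturbations are controlled by a telescoping sum over torus positions and a norm inequality for matrix exponentials, which leads to the hypothesis $\norm{E_N}_1=o(\ex^{-\alpha N^2})$. Tightness is then checked with the Skorohod modulus. The local time theorem \cite[Theorem~2.7]{AV} needs a second perturbation argument, based on determinant estimates and on analyticity in the intensity of a Poisson process.

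We replace these arguments by the identity \eqref{exact} and Lemma~\ref{comparison}. Both concern whole loops, so all test functions are treated at once.

Several ingredients are not ours. Factorising the independent walk and using the concentration of Gamma laws are ideas of \cite{AV}. We absorb the weight $1/t$ into the Gamma density, which produces the Bosonic weight $1/j$ before any limit is taken, and we apply the concentration to the path itself. Approximating a fixed time by a Gamma variable is the classical probabilistic route to the exponential formulas for semigroups; see Chung \cite{Chung}. The density used in Lemma~\ref{comparison} is standard \cite[Proposition~3.1]{CL}, and so are trace series for masses of loop measures \cite{LeJan}. The closest relative of the lemma that we know is the work of Le Jan and Rosen \cite{LR}, who use Green function expansions to differentiate a loop measure with respect to its generator.

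Section~\ref{S:results} states the results, Section~\ref{S:physics} interprets the main identity, and Section~\ref{S:proofs} contains the proofs. No result of \cite{AV} is used. The isomorphism theorems of that paper are a separate subject and are not discussed here.

\section{Results}\label{S:results}

\subsection{Convergence of the loop measures}

\begin{theorem}[\textbf{Torus limit}]\label{main1}
Assume \eqref{killing} and $\norm{E_N}_1=o(N)$.
\begin{enumerate}
\item[(a)] Let $F\colon\Gamma\to\R$ be bounded, measurable and continuous at $M^B$-almost every loop, and suppose that $F$ vanishes on $\{\ell<\gamma\}$ for some $\gamma>0$. Then $F$ is $M_N$-integrable for large $N$, and $M_N[F]\to M^B[F]$.

\item[(b)] Let $x_1,\dots,x_k\in\L$ and $0<t_1<\dots<t_k$, and let $A\subset(t_k,\infty)$ be measurable with $\partial A\cap\beta\N=\varnothing$. Then
\begin{equation}\label{fdd}
\begin{aligned}
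\lim_{N\to\infty}&M_N[X_{t_1}=x_1,\dots,X_{t_k}=x_k,\ \ell\in A]\\
&=M^B[X_{t_1}=x_1,\dots,X_{t_k}=x_k,\ \ell\in A]\\
&=\Big(\prod_{i=1}^{k-1}p_{t_{i+1}-t_i}(x_i,x_{i+1})\Big)
\sum_{j\colon j\beta\in A}\frac{\ex^{\mu j\beta}}{j}\,p_{j\beta-t_k+t_1}(x_k,x_1).
\end{aligned}
\end{equation}

\item[(c)] There is $N_0$ such that, for every $\gamma>0$, the restrictions of $M_N$, $N\ge N_0$, to $\{\ell\ge\gamma\}$ are finite and form a tight sequence. If $\gamma\notin\beta\N$, they converge weakly to the restriction of $M^B$, which is all of $M^B$ when $\gamma<\beta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The strongly and the weakly asymptotically independent walks of \cite{AV} satisfy $\norm{E_N}_1=o(\ex^{-\alpha N^2})$, with $\alpha>0$, and $\norm{E_N}_1=o(N^{-2N|\L|})$, respectively. Hence (b) and (c) contain \cite[Theorem~2.5]{AV}. We impose no sign condition on $E_N$. The condition $\gamma\notin\beta\N$ is the boundary condition of (b) for the set $[\gamma,\infty)$. The index $N_0$ appears only because, for small $N$, the perturbation might cancel the killing. Adding finitely many finite measures does not affect tightness. \hfill$\diamond$
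\end{remark}

\begin{example}
The order $o(N)$ cannot be replaced by $O(N)$. Take $E_N=-\varepsilon I$ with $\varepsilon>0$, so that $\norm{E_N}_1=\varepsilon|\L|N$. Then $\bM_N$ is the loop measure of the independent walk with chemical potential $\mu-\varepsilon$. By the theorem, the limit of $M_N$ is $M^B_{\L,\mu-\varepsilon,\beta}$, which differs from $M^B$. \hfill$\clubsuit$
\end{example}

\subsection{Local times and occupation fields}

The local time of $\omega\in\Gamma$ is the vector $L=(L_x)_{x\in\L}$ with $L_x(\omega)=\sum_{i\colon u_i=x}\theta_i$. For a measure $M$ on $\Gamma$, the \emph{occupation field} $\Lc(M)$ is the sum of $L(\omega)$ over a Poisson process of loops with intensity $M$.

Sort the space-time loops into four classes $(s,w)\in\{0,1\}^2$, where $s=1$ if the spatial coordinate jumps and $w=1$ if the torus coordinate jumps. Let $M_N^{s,w}$ be the projection of the restriction of $\bM_N$ to the class $(s,w)$. Let $M^{B,0}$ and $M^{B,1}$ be the restrictions of $M^B$ to point loops and to genuine loops. The next result extends \cite[Theorem~2.7]{AV}.

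\begin{theorem}[\textbf{Local times}]\label{main2}
Assume \eqref{killing} and $\norm{E_N}_1=o(N)$.
\begin{enumerate}
\item[(a)] Let $f\colon[0,\infty)^\L\to\R$ be bounded and continuous, with $f(0)=0$ and with finite right partial derivatives $\partial_xf(0)$, $x\in\L$. Then
\begin{equation}\label{split}
\begin{gathered}
M_N^{s,1}[f(L)]\to M^{B,s}[f(L)]\quad(s=0,1),\\
M_N^{1,0}[f(L)]\to0,\qquad M_N^{0,0}[f(L)]\to\beta\sum_{x\in\L}\partial_xf(0).
\end{gathered}
\end{equation}
In particular, $M_N[f(L)]\to M^B[f(L)]+\beta\sum_x\partial_xf(0)$.

\item[(b)] The four classes have independent occupation fields, and, in law,
\[
\Lc(M_N^{s,1})\to\Lc(M^{B,s}),\qquad \Lc(M_N^{1,0})\to0,\qquad \Lc(M_N^{0,0})\to\beta,
\]
where $\beta$ denotes the constant field. In particular, $\Lc(M_N)\to\Lc(M^B)+\beta$ in law.
\end{enumerate}
\end{theorem}

\section{Physical interpretation}\label{S:physics}

This section is not needed for the proofs. Put $Q_\mu=Q+\mu I$. The logarithm of the grand canonical partition function of the ideal Bose gas on $\L$ is
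\[
M^B[\Gamma]=\sum_{j\ge1}\frac1j\tr\ex^{j\beta Q_\mu}=-\log\det\big(I-\ex^{\beta Q_\mu}\big).
\]
The series in \eqref{exact} below, taken with $F=1$, shows that the loops of the independent walk which wind around the torus have total mass
\[
\sum_{j\ge1}\frac1j\tr\Big(I-\frac{\beta}{N}Q_\mu\Big)^{-jN}
=-\log\det\Big(I-\Big(I-\frac\beta NQ_\mu\Big)^{-N}\Big).
\]
Thus the torus is an implicit Euler discretisation of imaginary time, and Theorem~\ref{main1} is a path space version of the formula $(I-\beta Q_\mu/N)^{-N}\to\ex^{\beta Q_\mu}$. For time discretisations of interacting lattice Bosons, see Salmhofer \cite{Sal}.

\section{Proofs}\label{S:proofs}

\subsection{Comparison of loop measures}

For $\sigma$-finite measures $M$ and $M'$, let $\norm{M'-M}$ be the $L^1$-distance between their densities with respect to a common dominating measure. If this distance is finite, a bounded function $F$ is integrable for both measures or for neither, and in the first case $|M'[F]-M[F]|\le\norm{F}_\infty\norm{M'-M}$.

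\begin{lemma}\label{comparison}
Let $G$ and $G+E$ be generators on a finite set, with Markovian loop measures $M$ and $M'$ at chemical potential $\mu$. Suppose that every entry of the Green function $R=\int_0^\infty\ex^{t(G+\mu I)}\,\d t$ is at most $r<\infty$, and that $r\norm{E}_1<1$. Then
\[
\norm{M'-M}\le-\log\big(1-r\norm{E}_1\big).
\]
\end{lemma}

\begin{proof}
Iterating Duhamel's formula gives, for square matrices $H$ and $V$, the Dyson series
\begin{equation}\label{dyson}
\ex^{t(H+V)}=\sum_{n\ge0}\int_{\theta_0+\dots+\theta_n=t}
\ex^{\theta_0H}V\ex^{\theta_1H}\cdots V\ex^{\theta_nH}\,\d\theta_0\cdots\d\theta_{n-1}.
\end{equation}
Here all $\theta_i>0$, and the measure is a unit mass when $n=0$. Let $m_t$ be the measure on loops of length $t$ obtained by placing this measure on each skeleton. For a matrix $H$ put
\[
\rho_H(\omega)=\prod_{i=1}^nH(u_{i-1},u_i)\prod_{i=0}^n\ex^{\theta_iH(u_i,u_i)}.
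\]
Applying \eqref{dyson} to the diagonal and off-diagonal parts of $H$ gives $m_t[\rho_H]=\tr\ex^{tH}$.

Now take $H=G+\mu I$ and $V(u,v)=|E(u,v)|$. The construction of the walk from its jump chain and exponential holding times gives $\ex^{\mu t}\sum_u\P^{(t)}_{u,u}=\rho_H\,m_t$. So $M$ and $M'$ have densities $\rho_H$ and $\rho_{H+E}$ with respect to $\int_0^\infty m_t\,\d t/t$. For a fixed loop, $\rho_{H+E}$ is a power series in the entries of $E$ with non-negative coefficients and constant term $\rho_H$. Hence
\[
|\rho_{H+E}-\rho_H|\le\rho_{H+V}-\rho_H.
\]
By cyclicity of the trace, $\frac{\d}{\d s}\tr\ex^{t(H+sV)}=t\tr\big(V\ex^{t(H+sV)}\big)$. Moreover, integrating \eqref{dyson} over $t$ gives $\int_0^\infty\ex^{t(H+sV)}\,\d t=\sum_{n\ge0}s^nR(VR)^n$ for $s\ge0$, all entries being non-negative. Therefore
\begin{align*}
\norm{M'-M}&\le\int_0^\infty\tr\big(\ex^{t(H+V)}-\ex^{tH}\big)\frac{\d t}{t}\\
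&=\int_0^1\!\!\int_0^\infty\tr\big(V\ex^{t(H+sV)}\big)\,\d t\,\d s
=\sum_{n\ge1}\frac1n\tr\big((VR)^n\big).
\end{align*}
Bounding each entry of $R$ by $r$ gives $\tr((VR)^n)\le(r\norm{E}_1)^n$, and the claim follows.
\end{proof}

\subsection{The torus limit}

We use two elementary estimates. First, $\max_x\ex^{\mu}\,\P_x(X_1\in\L)<1$ by \eqref{killing} and irreducibility. The Markov property therefore gives $C,c>0$ such that
\begin{equation}\label{decay}
\ex^{\mu t}p_t(x,y)\le C\ex^{-ct}\qquad(t\ge0,\ x,y\in\L).
\end{equation}
Second, let $T_n$ be the $n$-th jump time of $\Pi$, whose dependence on $N$ we suppress. It has the Gamma density $g_n(t)=(N/\beta)^nt^{n-1}\ex^{-Nt/\beta}/(n-1)!$. By Bernoulli's inequality,
\begin{equation}\label{bernoulli}
\E\big[\ex^{-cT_n}\big]=(1+c\beta/N)^{-n}\le(1+c\beta)^{-j}\qquad\text{whenever }n\ge jN.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}]
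For bounded measurable $F\colon\Gamma\to\R$ put
\[
\varphi_F(t)=\ex^{\mu t}\sum_{x\in\L}\E_x\big[F(X_{[0,t]});X_t=x\big].
\]
Then $|\varphi_F(t)|\le C|\L|\norm{F}_\infty\ex^{-ct}$, and definition \eqref{defM} reads $M^B[F]=\sum_{j\ge1}\varphi_F(j\beta)/j$.

\medskip
\noindent\textbf{Step 1: An exact formula.}
The torus coordinate of the independent walk has $N$ possible starting points. It is back at its starting point at time $t$ if and only if $\Pi_t=jN$ for some $j\ge0$. For $j\ge1$,
\[
\frac Nt\,\P(\Pi_t=jN)=\frac Nt\,\frac{(Nt/\beta)^{jN}}{(jN)!}\,\ex^{-Nt/\beta}=\frac1j\,g_{jN}(t).
\]
Since $X$ and $\Pi$ are independent, it follows that
\begin{equation}\label{exact}
\begin{aligned}
M_N^\circ[F]&=\sum_{j\ge0}\int_0^\infty\frac Nt\,\P(\Pi_t=jN)\,\varphi_F(t)\,\d t\\
&=\int_0^\infty N\ex^{-Nt/\beta}\,\frac{\varphi_F(t)}{t}\,\d t+\sum_{j\ge1}\frac1j\,\E\big[\varphi_F(T_{jN})\big].
\end{aligned}
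\end{equation}
This holds for $F\ge0$ by Tonelli's theorem, and for signed $F$ whenever the right-hand side is finite for $|F|$.

\medskip
\noindent\textbf{Step 2: The independent walk.}
Let $F$ be bounded, measurable and continuous at $M^B$-almost every loop, and fix $j\ge1$. Almost surely $X$ is constant in a neighbourhood of the time $j\beta$. On $\{X_{j\beta}=x\}$, moving $t$ within this neighbourhood changes only the last holding time of $X_{[0,t]}$. On the same event, $X_{[0,j\beta]}$ is $\P_x$-almost surely a continuity point of $F$, because $\P^{(j\beta)}_{x,x}\ll M^B$. By bounded convergence, $\varphi_F$ is continuous at $j\beta$.

The variable $T_{jN}$ has mean $j\beta$ and variance $j\beta^2/N$, so $\E[\varphi_F(T_{jN})]\to\varphi_F(j\beta)$. By \eqref{bernoulli}, these expectations are at most $C|\L|\norm{F}_\infty(1+c\beta)^{-j}$ in absolute value. Dominated convergence in $j$ gives
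\begin{equation}\label{winding}
\sum_{j\ge1}\frac1j\,\E\big[\varphi_F(T_{jN})\big]\longrightarrow M^B[F].
\end{equation}
If $F$ also vanishes on $\{\ell<\gamma\}$, then the integral in the second line of \eqref{exact} is at most $|\L|\norm{F}_\infty\beta\gamma^{-1}\ex^{-N\gamma/\beta}$ in absolute value. Both bounds apply to $|F|$ as well. This proves (a) for $M_N^\circ$.

\medskip
\noindent\textbf{Step 3: The perturbation.}
Let $R_N=\int_0^\infty\ex^{t(Q_N+\mu I)}\,\d t$ and $0\le i<N$. Since $\P(\Pi_t=n)=\frac\beta Ng_{n+1}(t)$, the estimates \eqref{decay} and \eqref{bernoulli} give
\begin{align*}
R_N\big((x,\tau),(y,\tau+i)\big)&\le C\sum_{j\ge0}\int_0^\infty\ex^{-ct}\,\P(\Pi_t=jN+i)\,\d t\\
&=\frac{C\beta}{N}\sum_{j\ge0}\E\big[\ex^{-cT_{jN+i+1}}\big]\le\frac KN,
\end{align*}
where $K=C(\beta+1/c)$. Choose $N_0$ such that $K\norm{E_N}_1<N$ for $N\ge N_0$. For these $N$, Lemma~\ref{comparison} yields
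\begin{equation}\label{tv}
\norm{\bM_N-\bM_N^\circ}\le-\log\Big(1-\frac{K\norm{E_N}_1}{N}\Big)\longrightarrow0.
\end{equation}
Applying this to $F$ composed with the spatial projection completes the proof of (a).

\medskip
\noindent\textbf{Step 4: Choice of test functions.}
For (b), let $F$ be the indicator of the event in \eqref{fdd}. It vanishes on $\{\ell<t_k\}$. It is continuous at every loop that has $\ell\notin\partial A$ and no jump at $t_1,\dots,t_k$, hence at $M^B$-almost every loop. So (a) gives the first equality. The second follows from the Markov property and the identity
\[
\sum_{x\in\L}p_{j\beta-t_k}(x_k,x)\,p_{t_1}(x,x_1)=p_{j\beta-t_k+t_1}(x_k,x_1).
\]

For (c), the restrictions are finite for $N\ge N_0$ by the bounds in Step 2 and \eqref{tv}. If $\gamma\notin\beta\N$, weak convergence is (a) applied to $F\one\{\ell\ge\gamma\}$ with $F$ bounded and continuous. By Prokhorov's theorem \cite[Section~5]{Bil}, a weakly convergent sequence of finite measures on a Polish space is tight. Tightness for $\gamma\in\beta\N$ follows from tightness for a smaller $\gamma$.
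\end{proof}

\subsection{Local times}

\begin{proof}[Proof of Theorem~\ref{main2}]
(a) The bound \eqref{tv} concerns space-time loops of all lengths, so we may assume that $E_N=0$. In the second line of \eqref{exact}, the integral is the contribution of the classes with $w=0$, and the series is that of the classes with $w=1$.

Put $F_0=f(L)\one\{\text{point loop}\}$ and $F_1=f(L)\one\{\text{genuine loop}\}$. Both are bounded and continuous on $\Gamma$. So \eqref{winding}, which required no lower bound on $\ell$, gives the first line of \eqref{split}.

Let $e_x$ be the $x$-th unit vector and $\lambda=\max_x|Q(x,x)|$. A genuine loop makes at least two jumps, so
\[
\varphi_{F_0}(t)=\sum_{x\in\L}\ex^{t(\mu+Q(x,x))}f(te_x),\qquad
\varphi_{|F_1|}(t)\le|\L|\norm{f}_\infty\min\{1,\lambda^2t^2\}.
\]
Hence $\varphi_{|F_s|}(t)/t$ is bounded on $(0,\infty)$ for $s=0,1$. As $t\downarrow0$, the ratio $\varphi_{F_s}(t)/t$ tends to $\sum_x\partial_xf(0)$ for $s=0$ and to $0$ for $s=1$. The contribution of $w=0$ in \eqref{exact} equals $\beta\,\E[\varphi_{F_s}(T_1)/T_1]$, and $T_1\to0$ in probability. This gives the second line of \eqref{split}.

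\medskip
\noindent(b) The restrictions of a Poisson process to disjoint sets are independent. For $v\in[0,\infty)^\L$ put $f_v(l)=1-\ex^{-\langle v,l\rangle}$. Campbell's formula states that
\[
\E\big[\ex^{-\langle v,\Lc(M)\rangle}\big]=\exp\big(-M[f_v(L)]\big).
\]
For $N\ge N_0$ the integrals $M_N^{s,w}[f_v(L)]$ are finite by the proof of (a), and $M^B$ is a finite measure. Letting $v\downarrow0$ therefore shows that all the fields are almost surely finite. Since $\partial_xf_v(0)=v(x)$, part (a) shows that their Laplace transforms converge to those of the stated limits. The continuity theorem for Laplace transforms gives convergence in law. The last assertion follows by adding the four independent fields.
\end{proof}

\end{document}
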